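# A short proof of the local limit theorems for hitting and return times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auer and Zweimüller proved local limit theorems for the times and positions of consecutive visits to a small set. We give a self-contained proof of their main theorem in about a page. It uses the monotonicity of the hitting probabilities, two difference quotients, and the multiplication rule for conditional probabilities. It needs neither ergodicity nor the correspondence between hitting-time and return-time laws, and it gives a rate for the hitting time. We also derive their Gibbs–Markov theorems from one scalar recursion, without first proving or quoting an exponential limit law.

## 1. Statements and background

Let $T$ preserve a probability measure $\mu$ on $(X,\mathcal A)$. Let $A=A_l$ be measurable sets with $0<a=\mu(A)\to0$. We usually suppress the index $l$, and limits are taken as $l\to\infty$. Put
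$$\varphi(x)=\inf\{n\ge1:T^nx\in A\},\qquad p(k)=\mu(\varphi=k),\qquad E(k,C)=\{\varphi=k\}\cap T^{-k}C .$$
Fix $d\ge1$. For times $k_1,\dots,k_d$ and measurable sets $C_1,\dots,C_d\subset A$, let
$$\Gamma=\bigcap_{j=1}^d T^{-(k_1+\dots+k_{j-1})}E(k_j,C_j).$$
This is the event that, for each $j\le d$, the $j$th waiting time is $k_j$ and the $j$th visit to $A$ lands in $C_j$.

For a probability $\sigma$, write
$$R_k\sigma=\sigma(\,\cdot\mid\varphi=k)\circ T^{-k}$$
for the law of the position of the first visit, given that it occurs at time $k$. A sequence $k=k_l$ of positive integers is *admissible* if $ak$ is bounded away from $0$ and $\infty$. *Locally uniformly in $k$* means uniformly over $\delta\le ak\le1/\delta$, for each $\delta>0$.

**Theorem A** ([AZ, Theorem 1.1], with a rate). *Let $\theta>0$. Then*
$$\mu(a\varphi\le t)\to1-e^{-\theta t}\quad\text{for all }t\ge0\tag{1}$$
*if and only if $p(k)\sim\theta ae^{-\theta ak}$ locally uniformly in $k$. In that case $\theta\le1$ and*
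$$\Big|\frac{p(k)}a-\theta e^{-\theta ak}\Big|\le2\sqrt\varepsilon\quad\text{whenever }ak\ge2\sqrt\varepsilon,\tag{2}$$
*where $\varepsilon=a+\sup_{t\ge0}|\mu(a\varphi\le t)-(1-e^{-\theta t})|$.*

The next theorem is the one Auer and Zweimüller designate as their main abstract result.

**Theorem B** ([AZ, Theorem 2.5]). *Assume (1). Let $A=A^\bullet\sqcup A^\circ$ be a measurable partition and $\mathcal V_l$ a family of probabilities on $A$. Let $C_j\subset A$ and $c_j\in(0,1]$, $1\le j\le d$, depend on $l$. Suppose that for every admissible $k$, uniformly in $\sigma\in\mathcal V_l$:*

- **(H1)** $\sigma(A^\circ)\to\theta$, $\ a\|1_{A^\bullet}\varphi\|_{L^\infty(\sigma)}\to0$, *and* $\sigma(\varphi=k\mid A^\circ)=p(k)+o(a)$;
- **(H2)** $R_k\sigma$ *and* $\sigma(\,\cdot\mid C_j)$ *belong to $\mathcal V_l$ whenever they are defined;*
- **(H3)** $R_k\sigma(C_j)\sim c_j$.

*(i) Return times. Uniformly in $\nu\in\mathcal V_l$ and locally uniformly in $k_1,\dots,k_d$,*
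$$\nu(\Gamma)\sim\theta^{2d}a^d\,e^{-\theta a(k_1+\dots+k_d)}\,c_1\cdots c_d.\tag{3}$$

*(ii) Hitting times. Let $\mathcal V$ be a family of probabilities on $X$ such that for every admissible $k$, uniformly in $\nu\in\mathcal V$:*

- **(H4)** $\nu(\varphi=k)=p(k)+o(a)$, $\ R_k\nu\in\mathcal V_l$ *whenever defined, and* $R_k\nu(C_1)\sim c_1$.

*Then, uniformly in $\nu\in\mathcal V$ and locally uniformly in $k_1,\dots,k_d$,*
$$\nu(\Gamma)\sim\theta^{2d-1}a^d\,e^{-\theta a(k_1+\dots+k_d)}\,c_1\cdots c_d.\tag{4}$$

These are parts a′) and b′) of the original theorem. Parts a) and b) are the case $C_j=A$, $c_j=1$, in which all conditions involving $C_j$ hold trivially. The displayed conclusions in [AZ] omit the subscript $\delta$ from the range of times. The uniformity stated here is the one proved there.

### Previous work

Theorems A and B are due to Auer and Zweimüller [AZ], for ergodic $T$; see also the thesis [Au]. I know of no simpler published proof.

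The proof in [AZ] converts $p(k)$ into a tail of the return time and applies the Haydn–Lacroix–Vaienti theorem [HLV], which relates limit laws of hitting and return times. The converse in Theorem A uses Helly selection and [HLV] again. Theorem B is reached through two intermediate limit theorems, each with its own diagonal argument, followed by inductive arguments for its four assertions. The applications to Gibbs–Markov maps also require the exponential law, quoted from [Z], two criteria for changing the initial measure, and invariant classes of densities.

Earlier, Vergne and Abadi [VA] estimated the probability of prescribed occurrence times of a word without short self-overlaps, for $\psi$-mixing processes on a finite alphabet.

### What is new

1. **The main proof (§§2–3) quotes no result on hitting or return times.** Limit laws of return times, [HLV], Helly selection and ergodicity all drop out. The four assertions of Theorem B are read off from one product. The bound (2) comes at no extra cost.
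2. **The general hitting-time theorem and the two criteria of [AZ] take a few lines each (§4).**
3. **The Gibbs–Markov theorems get a direct proof (§5).** It uses neither the exponential law nor those criteria, and it removes two geometric hypotheses from [AZ, Theorem 3.2 B].

Sections 4 and 5 are not needed for Theorems A and B.

The ingredients are familiar. The monotonicity of $p$ is well known. It underlies the concavity of hitting-time limit laws [KL], and [AZ] use it to check measurability in their converse. Squeezing the derivative of a concave function between difference quotients is classical [R, §§24–25]. Conditioning on successive visits is also the idea of [AZ]. Here these facts make up the entire proof.

## 2. Proof of Theorem A

By the definition of $\varphi$,
$$\{\varphi=k\}\subset T^{-j}\{\varphi=k-j\}\qquad(0\le j<k).\tag{5}$$
Since $\mu$ is invariant, $a=p(1)\ge p(2)\ge\cdots$. Hence $g(t)=p(\lceil t/a\rceil)/a$ is a non-increasing function from $(0,\infty)$ to $[0,1]$. Its primitive $G(t)=\int_0^tg$ satisfies $G(an)=\mu(\varphi\le n)$, so
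$$|G(t)-\mu(a\varphi\le t)|\le a.\tag{6}$$
Because $g$ is non-increasing,
$$\frac{G(t+h)-G(t)}h\le g(t)\le\frac{G(t)-G(t-h)}h\qquad(0<h\le t).\tag{7}$$

Assume (1) and put $F(t)=1-e^{-\theta t}$. Convergence of distribution functions to a continuous probability distribution function is uniform, so $\varepsilon\to0$. By (6), $|G-F|\le\varepsilon$. Each $G$ is $1$-Lipschitz, hence so is $F$. Thus $\theta\le1$ and $|F''|\le1$.

Both quotients in (7) are therefore within $2\varepsilon/h+h/2$ of $F'(t)$. Taking $t=ak$ and $h=2\sqrt\varepsilon$ gives (2). The asymptotic equivalence follows because $F'$ is bounded away from $0$ on $[\delta,1/\delta]$.

Conversely, the asymptotic equivalence gives $g(t)\to\theta e^{-\theta t}$ for every $t>0$. Bounded convergence and (6) give (1). ∎

## 3. Proof of Theorem B

A limit is uniform in a parameter if it holds for every choice of one parameter value for each $l$. So we fix admissible sequences $k_1,\dots,k_d$ and, for each $l$, a measure $\nu$ in $\mathcal V_l$ for (i) or in $\mathcal V$ for (ii).

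By Theorem A, $p(k_j)\sim\theta ae^{-\theta ak_j}$. In particular $p(k_j)+o(a)\sim p(k_j)$. By (H1), for large $l$ no $\sigma\in\mathcal V_l$ charges $A^\bullet\cap\{\varphi=k_j\}$. Hence, uniformly in $\sigma\in\mathcal V_l$,
$$\sigma(\varphi=k_j)=\sigma(A^\circ)\,\sigma(\varphi=k_j\mid A^\circ)\sim\theta\,p(k_j).\tag{8}$$

Put $\sigma_1=\nu$ and $\sigma_{j+1}=(R_{k_j}\sigma_j)(\,\cdot\mid C_j)$. This is the law of the position of the $j$th visit, given the first $j$ constraints in $\Gamma$. For large $l$, all the conditioning events have positive probability by (8), (H3) and (H4), and $\sigma_j\in\mathcal V_l$ for $j\ge2$ by (H2) and (H4). The multiplication rule gives
$$\nu(\Gamma)=\prod_{j=1}^d\sigma_j(\varphi=k_j)\cdot(R_{k_j}\sigma_j)(C_j).$$

By (8) and (H3), the $j$th factor is asymptotic to $\theta\,p(k_j)\,c_j$. The one exception is the first factor in case (ii), which is asymptotic to $p(k_1)\,c_1$ by (H4). Substituting $p(k_j)\sim\theta ae^{-\theta ak_j}$ gives (3) and (4). ∎

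## 4. Complements

### 4.1. General limit laws ([AZ, Theorem 2.1])

Suppose $\mu(a\varphi\le t)\to F(t)$ at the continuity points of a sub-probability distribution function $F$. The functions $G$ are concave and $1$-Lipschitz. By (6) they converge to $F$ on a dense set, and hence locally uniformly. So $F$ is concave.

In (7), let first $l\to\infty$ and then $h\to0$. This gives
$$p(k)/a\to F'(t)\quad\text{whenever }ak\to t>0\text{ and }F\text{ is differentiable at }t.\tag{9}$$
By passing to subsequences along which $ak$ converges, we get $p(k)\sim aF'(ak)$ uniformly for $ak$ in any compact subset of an open interval where $F'$ is continuous and positive.

Conversely, suppose that for almost every $t>0$ we have $p(k)/a\to f(t)$ whenever $ak\to t$. Then $g\to f$ almost everywhere, and bounded convergence gives $\mu(a\varphi\le t)\to\int_0^tf$.

### 4.2. The two criteria

Following [AZ], call a family of probabilities *LLT-uniform* if it satisfies the first condition in (H4). Both criteria concern the difference between the two sides of (5):
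$$D_j=T^{-j}\{\varphi=k-j\}\setminus\{\varphi=k\}\ \subset\ \{\varphi\le j\}\cap T^{-k}A .$$

**Initial densities ([AZ, Proposition 2.3(b)]).** *Suppose the limit $F$ in §4.1 is differentiable on $(0,\infty)$. Let $\widehat T$ be the transfer operator. If a family of probability densities $u$ satisfies $\|\widehat Tu\|_\infty\le M$ and $\|\widehat T^ju-1\|_\infty\le\gamma_j\to0$, then the measures $\nu=u\mu$ are LLT-uniform.*

*Proof.* Fix $j\ge1$ and an admissible $k$. By (5) and (9), $\mu(D_j)=p(k-j)-p(k)=o(a)$. Since $D_j\in T^{-1}\mathcal A$, we have $\nu(D_j)\le M\mu(D_j)$. Hence
$$|\nu(\varphi=k)-p(k)|\le\gamma_j\,a+(M+1)\mu(D_j).$$
Divide by $a$, let $l\to\infty$, and then let $j\to\infty$. ∎

**A short delay ([AZ, Theorem 2.4(b)]).** *Assume (1) and write $\rho=\sigma(\,\cdot\mid A^\circ)$ for $\sigma\in\mathcal V_l$. Let $\tau=\tau_l:A^\circ\to\{0,1,\dots,\infty\}$ be measurable, and suppose all the measures $\rho(\,\cdot\mid\tau=j)\circ T^{-j}$ lie in one LLT-uniform family. Suppose also that, for each $\eta>0$ and each admissible $k$, uniformly in $\sigma$,*
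$$\rho(a\tau>\eta)=o(a),\qquad\rho(\{\varphi\le\tau\}\cap T^{-k}A)=o(a).$$
*Then the last condition in (H1) holds.*

*Proof.* As in [AZ], decompose according to $\tau$. For $0<\eta<\inf_l ak$, the inclusion for $D_j$ gives
$$\rho(\varphi=k)=\sum_{j\le\eta/a}\rho\big(\{\tau=j\}\cap T^{-j}\{\varphi=k-j\}\big)+o(a)=\sum_{j\le\eta/a}\rho(\tau=j)\,p(k-j)+o(a).$$
The second step is uniform in $j$, since choosing the worst $j$ for each $l$ leaves $k-j$ admissible. The weights sum to $1-o(1)$, and $|p(k-j)-p(k)|\le\eta a+o(a)$ by (2). Let $\eta\to0$. ∎

## 5. Gibbs–Markov maps

Let $(X,\mathcal A,\mu,T,\xi)$ be a mixing probability preserving Gibbs–Markov system on a bounded metric space, as in [AZ, §3]. Let $\xi_n$ be the partition into cylinders of rank $n$, let $\mathcal F_n$ be the $\sigma$-algebra it generates, and write $\mu_B=\mu(\,\cdot\mid B)$. We ignore null sets. A function $u\ge0$ is *$r$-regular* on a set if
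$$u(x)\le(1+r\operatorname{dist}(x,y))\,u(y)$$
for all $x,y$ in that set.

We use three standard properties of these systems; see [AD, §1]. They express expansion, bounded distortion and uniform mixing, which are also the inputs of [AZ, §5].

- **(G1)** Cylinders of rank $n$ have measure and diameter at most $\kappa q^n$, where $q<1$.
- **(G2)** For $Z\in\xi_n$, the image $T^nZ$ is a union of elements of $\xi$. The inverse branch $v_Z:T^nZ\to Z$ has an $r_0$-regular derivative $v_Z'=d(\mu\circ v_Z)/d\mu$, with $r_0$ independent of $n$ and $Z$.
- **(G3)** There is a bounded sequence $\psi(w)\to0$ such that, for $n\ge1$, $w\ge0$, $P\in\mathcal F_n$ and $B\in\mathcal A$,
$$|\mu(P\cap T^{-(n+w)}B)-\mu(P)\mu(B)|\le\psi(w)\,\mu(P)\mu(B).$$

Put $K=1+\sup\psi$. We consider two kinds of target $A$, each a union of cylinders of some rank $b$.

- **(U) Unions of rank-one cylinders.** Here $b=1$, $A\in\mathcal F_1$ and $\theta=1$. The sets $C_j\subset A$ are arbitrary non-null members of $\mathcal F_1$.
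- **(S) Shrinking cylinders.** Here $b=l$, the set $A=A_l$ is the rank-$l$ cylinder containing a fixed point $x^*$ of the space $X$, and $C_j=A$. Put $\theta=1$ if $x^*$ is not periodic, and $\theta=1-v'_{A_\pi}(x^*)\in(0,1)$ if it has least period $\pi$.

Fix $r\ge r_0$. An *initial measure* is a probability whose density is $r$-regular on each element of $\xi$. A *return measure* is a probability carried by $A$ whose density is $r$-regular on each element of $\xi_b$.

**Theorem C.** *In cases (U) and (S), with $c_j=\mu_A(C_j)$, formula (3) holds uniformly over return measures and formula (4) holds uniformly over initial measures. Both hold locally uniformly in $k_1,\dots,k_d$.*

This contains [AZ, Theorems 3.1 and 3.2]. For the positions in case (U), [AZ] also assume that $\operatorname{diam}A\to0$ and that $A$ lies in one atom of the partition generated by $T\xi$. Neither is needed here.

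The idea is that, after a short initial period, the chance of entering $A$ at the next step, given no earlier visit, is almost constant. This gives the exponential factor and the local estimate together. Inserting a gap and iterating a recursion are standard methods for exponential laws [GS, HSV, VA]. The expression for $\theta$ through short returns goes back to O'Brien [O].

**Lemma.** *Assume (G3). Let $A\in\mathcal F_m$, where $m\to\infty$ and $ma\to0$. Let $\sigma$ be a probability with an $\mathcal F_m$-measurable density, let $C\subset A$ be measurable, and let $k$ be admissible. Then, uniformly in $\sigma$ and $C$,*
$$\sigma(E(k,C))=\sigma(\varphi>4m)\,e^{-kp(m)}\,\mu(E(m,C))+o(\mu(C)).$$

*Proof.* The measure $\sigma$ is a convex combination of the $\mu_Z$, $Z\in\xi_m$. So for $n\ge m$ and $P\in\mathcal F_n$, (G3) gives
$$|\sigma(P\cap T^{-(n+w)}B)-\sigma(P)\mu(B)|\le\psi(w)\,\sigma(P)\mu(B).\tag{10}$$
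In particular, $\sigma(T^{-h}A)\le Ka$ for $h\ge m$.

Write $S(i)=\sigma(\varphi>i)$. For $i>4m$, let $P=\{\varphi>i-3m\}\in\mathcal F_{i-2m}$. By (5),
$$E(i,C)\subset P\cap T^{-(i-m)}E(m,C).$$
We make three estimates.

- A point in the difference of these two sets lies in $T^{-h}A\cap T^{-i}C$ for some $i-3m<h\le i-m$. Since $T^{-h}A\in\mathcal F_i$, (10) bounds the measure of the difference by $2mK^2a\,\mu(C)$.
- By (10) with $w=m$, the larger set has measure within $\psi(m)\mu(C)$ of $\sigma(P)\,\mu(E(m,C))$.
- A union bound gives $0\le\sigma(P)-S(i-1)\le3mKa$.

With $\eta=\psi(m)+5K^2ma\to0$, these yield
$$|\sigma(E(i,C))-S(i-1)\,\mu(E(m,C))|\le\eta\,\mu(C)\qquad(i>4m).\tag{11}$$
For $C=A$, this reads $|S(i)-(1-p(m))S(i-1)|\le\eta a$. Iterating,
$$S(k-1)=S(4m)(1-p(m))^{k-1-4m}+O(\eta ak)=S(4m)\,e^{-kp(m)}+o(1),$$
because $p(m)\le a$, $ma\to0$ and $ak$ is bounded. Insert this in (11) with $i=k$. ∎

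*Proof of Theorem C.* As in §3, fix sequences of measures and of admissible times. In case (U), choose any $m\to\infty$ with $ma\to0$. In case (S), take $m=l$; then $ma\to0$ by (G1).

Let $\sigma$ be an initial or a return measure, and put $s=1$ or $s=\theta$ respectively. Let $\bar\sigma$ be obtained by averaging its density over each rank-$m$ cylinder. By regularity and (G1), the probabilities of any event under $\sigma$ and $\bar\sigma$ agree up to a factor $1+O(q^m)$.

**Step 1: short times.** We claim that, for $C\in\{A,C_1,\dots,C_d\}$,
$$\bar\sigma(\varphi>4m)\to s,\qquad\mu(E(m,C))\sim\theta\mu(C).\tag{12}$$

An initial measure is at most $(1+r\operatorname{diam}X)$ times a convex combination of the $\mu_Z$, $Z\in\xi$. So (G3) gives $\sigma(\varphi\le4m)=O(ma)\to0$.

In case (U), return measures are initial measures and $\theta=1$. Moreover,
$$0\le\mu(C)-\mu(E(m,C))\le\sum_{h=1}^{m-1}\mu(T^{-h}A\cap T^{-m}C)\le Kma\,\mu(C).$$
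This proves (12) in case (U).

In case (S), $\bar\sigma=\mu_A$ for every return measure. Also $p(l)=a\,\mu_A(\varphi\ge l)$, by invariance of $\mu$ and the identity $\{\varphi>l\}=T^{-1}(A^c\cap\{\varphi\ge l\})$. It therefore suffices to show that
$$\mu_A(\varphi\le N)\to1-\theta\qquad\text{for }N=l-1\text{ and }N=4l.\tag{13}$$

Fix an integer $J$, with $J\ge\pi$ in the periodic case. Since $A\subset A_{\min(h,l)}\in\mathcal F_h$, (G1) and (G3) give $\mu_A(T^{-h}A)\le K\kappa q^{\min(h,l)}$. Hence
$$\mu_A(J<\varphi\le4l)=O(q^J+lq^l).$$

Now let $h\le J$. If $A\cap T^{-h}A\ne\emptyset$ for infinitely many $l$, the itinerary of $x^*$ has period $h$, and $T^hx^*=x^*$ by (G1). In that case $A\cap T^{-h}A=A_{l+h}$ for $l\ge h$. Thus, for large $l$, the set $A\cap\{\varphi\le J\}$ is empty if $x^*$ is not periodic, and equals $A_{l+\pi}$ otherwise. In the periodic case, (G1) and (G2) give
$$\mu(A_{l+\pi})=\int_Av'_{A_\pi}\,d\mu\sim(1-\theta)a.$$
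Letting $l\to\infty$ and then $J\to\infty$ proves (13).

**Step 2: one visit.** Taking $C=A$ in (12) gives $p(m)\sim\theta a$. The Lemma and (12) now yield, for admissible $k$,
$$\bar\sigma(E(k,C))\sim s\,\theta\,e^{-\theta ak}\mu(C).\tag{14}$$

**Step 3: successive visits.** Let $\sigma'=\bar\sigma(\,\cdot\mid E(k,C))\circ T^{-k}$. The event $E(k,C)$ belongs to $\mathcal F_{k+b}$. For large $l$ we have $k\ge m$, so the density of $\bar\sigma$ is constant on each $Z\in\xi_k$. By (G2), on each rank-$b$ cylinder the density of $\sigma'$ is a nonnegative linear combination of the functions $v_Z'$, and is therefore $r_0$-regular. So $\sigma'$ is a return measure. For every event $B$,
$$\sigma(E(k,C)\cap T^{-k}B)=(1+O(q^m))\,\bar\sigma(E(k,C))\,\sigma'(B).$$

Apply this identity $d$ times, and use (14) with $\mu(C_j)=ac_j$. Every factor after the first has $s=\theta$. The first has $s=\theta$ for a return measure and $s=1$ for an initial measure. This gives (3) and (4). ∎
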